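\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\bdim}{\mathbf{dim}\,}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Normality of principal quiver Grassmannians]{A short proof of irreducibility and normality of principal quiver Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a projective and $I$ an injective representation of a Dynkin quiver. By a theorem of Cerulli Irelli, Feigin and Reineke, $\Gr_{\bdim P}(P\oplus I)$ is an irreducible normal local complete intersection of dimension $\langle\bdim P,\bdim I\rangle$. A short proof is given. The variety is viewed as the general fibre of a family of block triangular representations, where the required estimates come from counting matrix entries. The same count over $\bC[t]/(t^m)$ shows that the singularities are rational.
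\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
The degenerate flag varieties of type $A$ were identified in \cite{CFR} with quiver Grassmannians $\Gr_{\bdim P}(P\oplus I)$, for $P$ projective and $I$ injective. The same paper established the basic geometry of these varieties for all Dynkin quivers. They are now called principal quiver Grassmannians \cite{CFR26}.

The argument of \cite{CFR} has two parts. For irreducibility, the variety is presented as a geometric quotient and stratified by the isomorphism type of the subrepresentation. Unwanted components are then excluded with the help of theorems of Schofield \cite[Theorem 3.3]{S} and Bongartz \cite[Theorem 2.4]{Bo}. For normality, a second stratification is introduced. Its strata are shown to be vector bundles over products of quiver Grassmannians of $P$ and of $I$, and these are stratified by isomorphism type in turn. Later irreducibility results also work with isomorphism types, see \cite[Section 5]{KR}, \cite[Section 3]{CFFFR} and \cite{CFR26}. The approaches of \cite{FF} and \cite{CL} are specific to degenerate flag varieties. The purpose of this note is to replace both parts by one dimension count in linear algebra.

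\subsection{Main results}
We work over $\bC$, and $Q$ is a Dynkin quiver with Euler form $\langle\_,\_\rangle$. Quiver Grassmannians carry their natural scheme structure. We give a new proof of the following theorem, which is \cite[Theorem 1.1]{CFR}.

\begin{thm}\label{main}
Let $P$ be a projective and $I$ an injective representation of $Q$. The scheme $X=\Gr_{\bdim P}(P\oplus I)$ is reduced, irreducible, normal and a local complete intersection. Its dimension is $\langle\bdim P,\bdim I\rangle$.
\end{thm}

The idea is as follows. Although $P\oplus I$ is usually a very degenerate representation, it is generic among those representations which preserve the subspace $W$ underlying $I$. We may therefore fix a subspace $U$ and count the representations preserving both $U$ and $W$. They form a vector space, whose dimension depends only on $\bff=\bdim(U\cap W)$. This shows that the part of $X$ with a given $\bff$ has codimension at least $\langle\bff,\bff\rangle$. One block diagonal representation then shows that the singular points in this part have codimension at least $\langle\bff,\bff\rangle+1$. Since the Euler form is positive definite, the theorem follows.

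Apart from commutative algebra and the theorem on dimensions of fibres, we use only the textbook facts collected in Section \ref{facts}. We need no quotient construction, no stratification by isomorphism type, no information on the quiver Grassmannians of $P$ or $I$, and neither of the theorems of Schofield and Bongartz.

Some ingredients have earlier sources. The invariant $\bff$ is taken from \cite[Section 4]{CFR}, where normality is also deduced from Serre's criterion. The number $\langle\bff,\bff\rangle$ and the exceptional representation of dimension vector $\bff$ both appear at the end of that proof. Studying a general representation through the two projections of an incidence variety is Schofield's method \cite{S}, and our count is a relative of the counts of homomorphisms of given rank in \cite{S,CB96}. What is added here is the choice of the family, and the test of smoothness at a single split point of it.

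The count also gives a stronger statement, which is not needed for Theorem \ref{main}.

\begin{thm}\label{rational}
Let $P$ and $I$ be any representations of $Q$ such that
\[
\Ext^1_Q(P,P)=\Ext^1_Q(I,I)=\Ext^1_Q(P,I)=0.
\]
Then $\Gr_{\bdim P}(P\oplus I)$ is normal and has rational singularities.
\end{thm}

These varieties were shown to be integral local complete intersections in \cite[Proposition 3.1]{CFR}. For degenerate flag varieties, Theorem \ref{rational} is due to Feigin and Finkelberg \cite{FF}; see also \cite{CL}. We do not know a reference for the general case. The results of \cite{CFR} on orbits, cells and Poincar\'e polynomials are neither used nor reproved here.

\subsection{Outline of the paper}
Section \ref{facts} fixes notation and lists the standard facts we use.\\
Section \ref{count} contains the whole proof of Theorem \ref{main}.\\
Section \ref{jets} repeats the count for jets and proves Theorem \ref{rational}.

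\section{General facts on quivers and quiver Grassmannians}\label{facts}

\subsection{Representations}
A reference for this subsection is \cite{CB92}. We write $Q_0$ for the set of vertices and $\alpha:i\to j$ for the arrows, so that
\[
\langle\be,\bd\rangle=\sum_{i\in Q_0}e_id_i-\sum_{\alpha:i\to j}e_id_j .
\]
For representations $U$ and $V$, the spaces $\Hom_Q(U,V)$ and $\Ext^1_Q(U,V)$ are the kernel and the cokernel of
\begin{equation}\label{complex}
\bigoplus_{i}\Hom(U_i,V_i)\to\bigoplus_{\alpha:i\to j}\Hom(U_i,V_j),\qquad
(x_i)\mapsto(V_\alpha x_i-x_jU_\alpha).
\end{equation}
Hence their dimensions differ by $\langle\bdim U,\bdim V\rangle$, and the vanishing of $\Ext^1_Q(U,V)$ is an open condition in families. Subrepresentations of projectives are projective, and quotients of injectives are injective.

A representation $R$ is \emph{exceptional} if $\Ext^1_Q(R,R)=0$. Equivalently, its isomorphism class is open in the space of all representations on the same graded vector space. Since $Q$ is Dynkin, we have $\langle\bff,\bff\rangle\ge1$ for every dimension vector $\bff\ne0$. Moreover, by Gabriel's theorem there are finitely many isomorphism classes of dimension vector $\bff$, so one of them is exceptional.

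\subsection{Local equations}\label{local}
Let $L$ be a $Q_0$-graded vector space of dimension vector $\be+\bd$, and put
\[
\bG=\prod_i\Gr_{e_i}(L_i),\qquad \delta=\langle\be,\bd\rangle .
\]
For a representation $M$ on $L$, the quiver Grassmannian $\Gr_\be(M)$ is the closed subscheme of $\bG$ defined by the vanishing of the maps $U_i\to L_j/U_j$ induced by the $M_\alpha$.

Let $U$ be a point of it and let $V=M/U$. After choosing complements to the $U_i$, we can write $M_\alpha=\left[\begin{smallmatrix}U_\alpha&\zeta_\alpha\\0&V_\alpha\end{smallmatrix}\right]$. The graphs of linear maps $x_i:U_i\to V_i$ form a chart of $\bG$ around $U$, in which $\Gr_\be(M)$ is given by
\[
V_\alpha x_i-x_jU_\alpha-x_j\zeta_\alpha x_i=0\qquad(\alpha:i\to j).
\]
These are $\sum_{\alpha:i\to j}e_id_j$ equations in $\sum_ie_id_i$ variables, and their linear part is \eqref{complex}. Krull's theorem and the Jacobian criterion give the following well-known facts.
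\begin{itemize}
\item[(A)] Every irreducible component of $\Gr_\be(M)$ has dimension at least $\delta$. If $\Gr_\be(M)$ has dimension $\delta$, it is a local complete intersection, and so Cohen--Macaulay.
\item[(B)] If $\Ext^1_Q(U,M/U)=0$, then $\Gr_\be(M)$ is smooth at $U$.
\end{itemize}

\section{Block triangular representations and normality}\label{count}

Let $P$ be projective and $I$ injective, and put $\be=\bdim P$, $\bd=\bdim I$ and $X=\Gr_\be(P\oplus I)$. Denote by $W\subset L$ the graded vector spaces underlying $I\subset P\oplus I$. The scheme $X$ is the union of the finitely many locally closed subsets
\[
\cS_\bff=\{N\in X:\ \bdim(N\cap I)=\bff\}.
\]
We consider only those $\bff$ for which $\cS_\bff$ is non-empty. The empty set has dimension $-\infty$.

\subsection{The family}
Let $E$ be the vector space of all representations $M$ on $L$ which have $W$ as a subrepresentation.

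\begin{lem}\label{generic}
The set $\cO$ of those $M\in E$ which admit an isomorphism $M\simeq P\oplus I$ taking $W$ to $I$ is open and dense in $E$.
\end{lem}
\begin{proof}
Since $\Ext^1_Q(P,I)=0$, a point $M$ lies in $\cO$ if and only if $W\simeq I$ and $M/W\simeq P$ as representations. Both conditions are open because $I$ and $P$ are exceptional, and both hold for $M=P\oplus I$.
\end{proof}

Now consider the incidence variety
\[
Z_\bff=\{(U,M)\in\bG\times E:\ U\in\Gr_\be(M),\ \bdim(U\cap W)=\bff\},
\]
and its closed subset $Z'_\bff$ defined by $\Ext^1_Q(U,M/U)\neq0$.

\begin{lem}\label{dimension}
The variety $Z_\bff$ is irreducible of dimension $\dim E+\delta-\langle\bff,\bff\rangle$.
\end{lem}
\begin{proof}
The subspaces $U_i\in\Gr_{e_i}(L_i)$ with $\dim(U_i\cap W_i)=f_i$ form one orbit of the stabilizer of $W_i$ in $\mathrm{GL}(L_i)$, which is a connected group. This orbit has codimension $f_i^2$, being the locus where the square matrix $U_i\to L_i/W_i$ has corank $f_i$. So the product $\bG_\bff\subset\bG$ of these orbits is irreducible of dimension $\sum_i(e_id_i-f_i^2)$.

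For $U\in\bG_\bff$, choose a graded decomposition
\begin{equation}\label{four}
L=K\oplus U'\oplus W'\oplus C,\qquad U=K\oplus U',\qquad W=K\oplus W'.
\end{equation}
The four summands have dimension vectors $\bff$, $\be-\bff$, $\bd-\bff$ and $\bff$. A linear map $M_\alpha:L_i\to L_j$ takes $W_i$ into $W_j$, respectively $U_i$ into $U_j$, if and only if its block
\[
K_i\oplus W'_i\to U'_j\oplus C_j,\qquad\text{respectively}\qquad K_i\oplus U'_i\to W'_j\oplus C_j,
\]
is zero. The second block has $e_id_j$ entries. It shares with the first exactly the $f_if_j$ entries of the block $K_i\to C_j$. So the linear conditions which $U$ imposes on $M\in E$ have rank $\sum_{\alpha:i\to j}(e_id_j-f_if_j)$, independently of $U$. Hence $Z_\bff$ is a vector bundle over $\bG_\bff$, and its dimension is
\[
\sum_i(e_id_i-f_i^2)+\dim E-\sum_{\alpha:i\to j}(e_id_j-f_if_j)=\dim E+\delta-\langle\bff,\bff\rangle.\qedhere
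\]
\end{proof}

\begin{lem}\label{witness}
We have $Z'_\bff\ne Z_\bff$.
\end{lem}
\begin{proof}
Take $N\in\cS_\bff$. The representation $P'=N/(N\cap I)$ embeds into $P$, so it is projective, and $I'=I/(N\cap I)$ is injective. Let $R$ be exceptional of dimension vector $\bff$. Place the representations $R,P',I',R$ on the four summands of \eqref{four}, in this order, and let $M$ be their direct sum. Then $(U,M)\in Z_\bff$, and
\[
\Ext^1_Q(U,M/U)=\Ext^1_Q(R\oplus P',\,I'\oplus R)=0.\qedhere
\]
\end{proof}

Note that this $M$ need not be isomorphic to $P\oplus I$. As $Z_\bff$ is irreducible, any point of it can serve for the test.

\subsection{Geometric properties}
Write $X_{\rm sing}$ for the set of points at which the scheme $X$ is not smooth.

\begin{prop}\label{estimate}
We have
\[
\dim\cS_\bff\le\delta-\langle\bff,\bff\rangle,\qquad
\dim(\cS_\bff\cap X_{\rm sing})\le\delta-\langle\bff,\bff\rangle-1.
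\]
\end{prop}
\begin{proof}
Over a general point $M\in E$, the fibres of $Z_\bff\to E$ and $Z'_\bff\to E$ have dimension at most $\dim Z_\bff-\dim E$ and $\dim Z'_\bff-\dim E$, respectively. By Lemma \ref{generic} we may take $M\in\cO$. The isomorphism $M\simeq P\oplus I$ then identifies the first fibre with $\cS_\bff$. By (B), it identifies the second with a subset containing $\cS_\bff\cap X_{\rm sing}$. Finally, Lemmas \ref{dimension} and \ref{witness} give $\dim Z'_\bff<\dim Z_\bff=\dim E+\delta-\langle\bff,\bff\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The open subset $\cS_0$ consists of the graphs of the homomorphisms $P\to I$. It is thus the affine space $\Hom_Q(P,I)$, of dimension $\delta$. For $\bff\ne0$ we have $\langle\bff,\bff\rangle\ge1$, so $\dim(X\setminus\cS_0)<\delta$ by Proposition \ref{estimate}. By (A), no irreducible component of $X$ lies in $X\setminus\cS_0$. Therefore $X$ is irreducible of dimension $\delta$, and by (A) again it is a local complete intersection.

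For $N\in\cS_0$ we have $N\simeq P$ and $(P\oplus I)/N\simeq I$, so $X$ is smooth along $\cS_0$ by (B). The second estimate of Proposition \ref{estimate} now gives $\dim X_{\rm sing}\le\delta-2$. Thus $X$ is Cohen--Macaulay and regular in codimension one. By Serre's criterion \cite[Theorem 23.8]{Ma} it is normal, and in particular reduced.
\end{proof}

\section{Jets and rational singularities}\label{jets}

In this section $P$ and $I$ are only assumed to be as in Theorem \ref{rational}, and we keep the notation of Section \ref{count}. Projectivity and injectivity were needed there only for Lemma \ref{witness}, and so only for the second estimate of Proposition \ref{estimate}. Hence $X$ is still an irreducible local complete intersection of dimension $\delta$, smooth along $\cS_0$. Being Cohen--Macaulay and generically smooth, it is reduced.

\subsection{Jets}
Put $A=\bC[t]/(t^m)$. For a scheme $Y$ of finite type over $\bC$, we regard $Y(A)$ as the set of closed points of the $(m-1)$-st jet scheme of $Y$. We use the following criterion, which was applied to moment maps of quivers in \cite{Bu}.

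\begin{thm}[{Musta\c t\u a \cite[Theorem 0.1, Propositions 1.4 and 1.7]{Mu}}]\label{mustata}
Let $Y$ be an integral local complete intersection over $\bC$. Suppose that, for every $m\ge2$, the points of $Y(A)$ lying over $Y_{\rm sing}$ form a set of dimension less than $m\dim Y$. Then $Y$ is normal and has rational singularities.
\end{thm}

Write $\hat L_i=L_i\otimes A$ and $\hat W_i=W_i\otimes A$. A point $U\in\bG(A)$ is a tuple of free direct summands $U_i\subset\hat L_i$ of rank $e_i$. The projection $\varphi_i:U_i\to\hat L_i/\hat W_i$ is a square matrix over $A$. Its Smith normal form has diagonal entries $t^{\lambda_{ia}}$, where $m\ge\lambda_{i1}\ge\dots\ge\lambda_{ie_i}\ge0$. We call $\lambda=(\lambda_{ia})$ the \emph{type} of $U$, and define dimension vectors $\bff^{(1)},\dots,\bff^{(m)}$ by
\[
f_i^{(k)}=\#\{a:\ \lambda_{ia}\ge k\}.
\]
The reduction of $U$ modulo $t$ meets $W$ in a subspace of dimension vector $\bff^{(1)}$.

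\begin{lem}\label{cokernel}
For any vertices $i$ and $j$, possibly equal, the cokernel of the natural map
\[
\rho_{ij}:\{x\in\Hom_A(\hat L_i,\hat L_j):\ x\hat W_i\subset\hat W_j\}\to\Hom_A(U_i,\hat L_j/U_j)
\]
has dimension $\sum_kf_i^{(k)}f_j^{(k)}$ over $\bC$.
\end{lem}
\begin{proof}
Take duals and tensor products over $A$. The source of $\rho_{ij}$ is the submodule $(\hat L_i/\hat W_i)^*\otimes\hat L_j+\hat L_i^*\otimes\hat W_j$ of $\hat L_i^*\otimes\hat L_j$, and the target is $U_i^*\otimes(\hat L_j/U_j)$. The maps $\hat L_i^*\to U_i^*$ and $\hat L_j\to\hat L_j/U_j$ are onto, and $\hat L_j/(U_j+\hat W_j)=\coker\varphi_j$. By right exactness of the tensor product,
\[
\coker\rho_{ij}\simeq\coker(\varphi_i^*)\otimes\coker(\varphi_j)\simeq\bigoplus_{a,b}A/(t^{\min(\lambda_{ia},\lambda_{jb})}).
\]
Its dimension is $\sum_{a,b}\min(\lambda_{ia},\lambda_{jb})=\sum_kf_i^{(k)}f_j^{(k)}$.
\end{proof}

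\subsection{The count for jets}

\begin{prop}\label{jetestimate}
The points of $X(A)$ of type $\lambda$ form a set of dimension at most $m\delta-\sum_k\langle\bff^{(k)},\bff^{(k)}\rangle$.
\end{prop}
\begin{proof}
Let $H\subset\prod_i\mathrm{GL}(L_i)$ be the stabilizer of $W$. The set $\bG_\lambda\subset\bG(A)$ of points of type $\lambda$ is stable under $H(A)$, and we claim that it is a single orbit. Fix a vertex and drop it from the notation. Choose bases $(u_a)$ of $U$ and $(\bar v_a)$ of $\hat L/\hat W$ with $\varphi(u_a)=t^{\lambda_a}\bar v_a$. Lift each $\bar v_a$ to $v_a\in\hat L$, taking $v_a=u_a$ if $\lambda_a=0$. The vectors $w_a=u_a-t^{\lambda_a}v_a$ with $\lambda_a>0$ lie in $\hat W$ and are linearly independent modulo $t$, so they extend to a basis of $\hat W$. Together with the $v_a$ this gives a basis of $\hat L$ adapted to $\hat W$, in which the coordinates of the $u_a$ depend only on $\lambda$. The claim follows.

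The variety $\bG(A)$ is smooth, with tangent space $\bigoplus_i\Hom_A(U_i,\hat L_i/U_i)$ at $U$. The differential of the orbit map of $H(A)$ is $\bigoplus_i\rho_{ii}$. As the characteristic is zero, Lemma \ref{cokernel} gives
\[
\dim\bG_\lambda=m\sum_ie_id_i-\sum_k\sum_i\bigl(f_i^{(k)}\bigr)^2 .
\]
The $M\in E(A)$ which preserve $U$ form the kernel of $\bigoplus_{\alpha:i\to j}\rho_{ij}$. By the same lemma, this kernel has dimension
\[
m\dim E-m\sum_{\alpha:i\to j}e_id_j+\sum_k\sum_{\alpha:i\to j}f_i^{(k)}f_j^{(k)} .
\]
So the variety $Z_\lambda$ of pairs $(U,M)\in\bG_\lambda\times E(A)$ such that $M$ preserves $U$ has dimension $\dim E(A)+m\delta-\sum_k\langle\bff^{(k)},\bff^{(k)}\rangle$.

The open set $\cO$ of Lemma \ref{generic} is the $H$-orbit of $P\oplus I$. The orbit map $H\to\cO$ is smooth and surjective, so $H(A)$ acts transitively on the dense open subset $\cO(A)$ of $E(A)$. The general fibre of $Z_\lambda\to E(A)$ is therefore isomorphic to the fibre over $P\oplus I$, which is $X(A)\cap\bG_\lambda$. This gives the estimate.
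\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
Since $X$ is smooth along $\cS_0$, a point of $X(A)$ lying over $X_{\rm sing}$ has $\bff^{(1)}\ne0$, and hence $\sum_k\langle\bff^{(k)},\bff^{(k)}\rangle\ge1$. There are finitely many types for each $m$. By Proposition \ref{jetestimate}, such points form a set of dimension less than $m\delta$, and Theorem \ref{mustata} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} K. Bongartz, \emph{On degenerations and extensions of finite dimensional modules}, Adv. Math. 121 (1996), 245--287.

\bibitem{Bu} N. Budur, \emph{Rational singularities, quiver moment maps, and representations of surface groups}, arXiv:1809.05180.

\bibitem{CFFFR} G. Cerulli Irelli, X. Fang, E. Feigin, G. Fourier, M. Reineke, \emph{Linear degenerations of flag varieties}, arXiv:1603.08395.

\bibitem{CFR} G. Cerulli Irelli, E. Feigin, M. Reineke, \emph{Quiver Grassmannians and degenerate flag varieties}, Algebra Number Theory 6 (2012), 165--194; arXiv:1106.2399.

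\bibitem{CFR26} G. Cerulli Irelli, E. Feigin, M. Reineke, \emph{Extremality of principal quiver Grassmannians}, arXiv:2607.20336.

\bibitem{CL} G. Cerulli Irelli, M. Lanini, \emph{Degenerate flag varieties of type A and C are Schubert varieties}, Int. Math. Res. Not. (2015), 6353--6374.

\bibitem{CB92} W. Crawley-Boevey, \emph{Lectures on representations of quivers}, lecture notes, Oxford, 1992.

\bibitem{CB96} W. Crawley-Boevey, \emph{On homomorphisms from a fixed representation to a general representation of a quiver}, Trans. Amer. Math. Soc. 348 (1996), 1909--1919.

\bibitem{FF} E. Feigin, M. Finkelberg, \emph{Degenerate flag varieties of type A: Frobenius splitting and BW theorem}, arXiv:1103.1491.

\bibitem{KR} K. Kerkmann, M. Reineke, \emph{Embeddings of representations}, arXiv:1406.5292.

\bibitem{Ma} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

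\bibitem{Mu} M. Musta\c t\u a, \emph{Jet schemes of locally complete intersection canonical singularities}, with an appendix by D. Eisenbud and E. Frenkel, Invent. Math. 145 (2001), 397--424; arXiv:math/0008002.

\bibitem{S} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. (3) 65 (1992), 46--64.

\end{thebibliography}

\end{document}
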